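\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A Short Proof of Ganzburg's Limit Relation]
{A Short Proof of Ganzburg's Limit Relation for Polynomial Inequalities
of Different Metrics on Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sharp constants, Markov-Bernstein-Nikolskii type inequality,
entire functions of exponential type, maximum principle, Borel transform.}
\subjclass[2010]{Primary 41A17, 41A63, Secondary 32A15}

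\begin{abstract}
Ganzburg showed that the normalized sharp constants in the
Markov-Bernstein-Nikolskii type inequalities for algebraic polynomials at the
center of a symmetric convex body $V^*\subset\R^m$ tend to the sharp constant for
entire functions of exponential type $V$, and that the latter constant is attained.
We give a short self-contained proof for all $p\in(0,\infty]$. It needs only
elementary complex analysis and two lemmas, both obtained from the Joukowski
substitution on a complex line.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}
\noindent
This paper gives a new proof of the main theorem of Ganzburg's article \cite{G3},
which identifies the limit of certain sharp constants for multivariate polynomials
as the degree grows. The theorem is proved in its full generality, and no
result from approximation theory, Fourier analysis, or the theory of
functions of exponential type is assumed.
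\vspace{.12in}\\
\textbf{Notation.}
We fix a closed convex body $V=-V$ in $\R^m$ and put
\[
\|z\|:=\max_{t\in V}\,|t_1z_1+\dots+t_mz_m|,\quad z\in\CC^m;
\qquad V^*:=\{x\in\R^m:\|x\|\le1\}.
\]
Thus $V^*$ is the polar of $V$, and $\|\cdot\|$ is a norm on the complex space
$\CC^m$ with $\|y\|\le\|x+iy\|$ for $x,y\in\R^m$.
The complex polynomials in $m$ variables of total degree at most $n$ form the
space $\PP_{n,m}$.
For $p\in(0,\infty]$ we write $\|\cdot\|_{L_p(\Omega)}$ for the usual quasinorm
and $\|\cdot\|_p$ for $\|\cdot\|_{L_p(\R^m)}$, with the convention $m/\infty=0$.
The letter $C$ stands for constants that may change from line to line.

\begin{definition}\label{D1.1}
The class $B_V$ of functions of exponential type $V$ consists of the entire
functions $f$ on $\CC^m$ such that $f(z)e^{-(1+\varepsilon)\|z\|}$ is bounded on
$\CC^m$ for each $\varepsilon>0$.
\end{definition}
\noindent
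\textbf{Markov-Bernstein-Nikolskii Type Inequalities.}
Fix an integer $N\ge0$ and a homogeneous differential operator
$D_N=\sum_{|\alpha|=N}b_\alpha D^\alpha$ with $b_\alpha\in\CC$, where $D_0$ is the
identity. The two sharp constants to be compared are
\begin{align}
M_n=M_{p,D_N,n,m,V}&:=n^{-N-m/p}\sup_{P\in\PP_{n,m}\setminus\{0\}}
\frac{|D_NP(0)|}{\|P\|_{L_p(V^*)}},\qquad n\in\N,\label{E1.1}\\
E=E_{p,D_N,m,V}&:=\sup_{f\in(B_V\cap L_p(\R^m))\setminus\{0\}}
\frac{\|D_Nf\|_\infty}{\|f\|_p}.\label{E1.2}
\end{align}
Replacing $P(x)$ by $P(x/n)$ turns \eqref{E1.1} into
\begin{equation}\label{E1.3}
M_n=\max\left\{|D_NP(0)|:\ P\in\PP_{n,m},\ \|P\|_{L_p(nV^*)}=1\right\},
\end{equation}
where the maximum exists because $\PP_{n,m}$ is finite-dimensional.

Limit relations for the periodic analogues of $M_n$ are due to Levin and Lubinsky
\cite{LL}, to Ganzburg and Tikhonov \cite{GT}, and, in several variables, to
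Ganzburg \cite{G1}; see Gorbachev's survey \cite{Go}. Ganzburg proved that
$M_n\to E$ first for an interval \cite{G2017}, then for powers of the Laplacian on
the ball with $p\ge1$ \cite{G2}, and finally in general \cite{G3}. He later put the
method in abstract form \cite{G4} and adapted it to polynomials with a prescribed
Newton polyhedron \cite{G5}. For $p=2$, Huang \cite{H} has recently found the
limit at every interior point of the body, using the Lundin-Baran formula and
wave packets built from Chebyshev polynomials.
\vspace{.12in}\\
\textbf{Main Result and Remarks.}
The statement to be proved is \cite[Theorem 1.2]{G3}.

\begin{theorem}[Ganzburg]\label{T1.2}
For all $V$ and $D_N$ as above and all $p\in(0,\infty]$, the sequence
$M_{p,D_N,n,m,V}$ has a finite limit, namely
\begin{equation}\label{E1.4}
\lim_{n\to\infty}M_{p,D_N,n,m,V}=E_{p,D_N,m,V}.
\end{equation}
Moreover, some $f_0\in(B_V\cap L_p(\R^m))\setminus\{0\}$ satisfies
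\begin{equation}\label{E1.5}
\|D_Nf_0\|_\infty/\|f_0\|_p=E_{p,D_N,m,V}.
\end{equation}
\end{theorem}

\begin{remark}\label{R1.3}
We keep the general plan of \cite{GT,G3,G4}: compactness gives
$\limsup M_n\le E$, and polynomial approximation gives $E\le\liminf M_n$.
Both steps become simpler.

The compactness step of \cite{G3} passes through the trigonometric Nikolskii
inequality, a multivariate Bari inequality, and real and complex forms of
V.~A.~Markov's coefficient inequality. The type of the limit function is then
identified by means of the Plancherel-P\'olya indicator, a theorem of Ronkin, and a
result from \cite{G1982}. Here this chain is replaced by the single inequality
\eqref{E2.2}. It follows from the maximum principle and gives compactness and
the exact type together.

The approximation step of \cite{G3} quotes Bernstein's and Nikolskii's
inequalities for $B_V$, an approximation theorem from \cite{G1982}, and
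Wilhelmsen's Markov type inequality. The parallel argument in
\cite[Lemma 2.6]{G5} proves its approximation theorem from the multivariate
Paley-Wiener theorem, a smoothing factor, and Bernstein's univariate estimate.
Here the approximating polynomials come from truncating a power series in one
variable. The other two facts needed, boundedness of $f\in B_V\cap L_p(\R^m)$ and
convergence of derivatives, again follow from \eqref{E2.2}.
\end{remark}

The two lemmas, with the sources of the ideas behind them, are given in
Section~\ref{S2}. Theorem~\ref{T1.2} is deduced from them in Section~\ref{S3}.

\section{Properties of Polynomials and Entire Functions}\label{S2}
\noindent
Both lemmas use the Joukowski map in the form $\varphi(w):=(w^{-1}-w)/2$, for which
\begin{equation}\label{E2.1}
\varphi(e^{-s+i\theta})=\sinh s\cos\theta-i\cosh s\sin\theta,
\qquad s\ge0,\quad\theta\in\R.
\end{equation}
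So $\varphi$ takes the unit circle onto the segment $I:=[-i,i]$. For $s>0$ it takes
the circle $|w|=e^{-s}$ onto an ellipse that winds once clockwise around $I$.

We first bound a polynomial at complex points by its $L_p$-quasinorm on $nV^*$.

\begin{lemma}\label{L2.1}
Let $p\in(0,\infty]$.\\
(a) There is $C_1=C_1(p,V)$ such that for all $P\in\PP_{n,m}$ and all
$x,y\in\R^m$ with $\|x\|<n-1$,
\begin{equation}\label{E2.2}
|P(x+iy)|\le C_1\exp\left(\frac{n(\|y\|+1)}{n-1-\|x\|}\right)\|P\|_{L_p(nV^*)}.
\end{equation}
(b) Let $P_n\in\PP_{n,m}$ and $\|P_n\|_{L_p(nV^*)}\le A$ for $n\in\N$. Then every
subsequence of $\{P_n\}$ has a further subsequence that converges locally
uniformly on $\CC^m$, with all derivatives, to some $g\in B_V$ with $\|g\|_p\le A$.
\end{lemma}

\begin{proof}
(a) Assume that $\|P\|_{L_p(nV^*)}=1$. Put $r:=n-1-\|x\|$ and write
$y=(r\sinh s)v$, where $s\ge0$, $v\in\R^m$, and $\|v\|=1$. Then
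$s\le\sinh s=\|y\|/r$. For $u\in V^*$ the function
\[
h_u(w):=w^nP\bigl(x+u+ir\varphi(w)v\bigr)
\]
is a polynomial in $w$, and $h_u(e^{-s})=e^{-ns}P(x+u+iy)$. If $|w|=1$, then
$i\varphi(w)\in[-1,1]$, so the argument of $P$ is a real point of norm at most
$\|x\|+1+r=n$. For $p=\infty$ the maximum principle therefore gives
$|h_0(e^{-s})|\le1$, which implies \eqref{E2.2}.

Let $p<\infty$. Each $|h_u|^p$ is subharmonic, and hence so is the continuous
function $w\mapsto\int_{V^*}|h_u(w)|^p\,du$. For $|w|=1$ this is the integral of
$|P|^p$ over a translate of $V^*$ contained in $nV^*$, so it is at most $1$. By the
maximum principle it is at most $1$ at $w=e^{-s}$ as well. Thus
\begin{equation}\label{E2.3}
\int_{V^*}|P(x+u+iy)|^p\,du\le e^{pn\|y\|/r},\qquad y\in\R^m.
\end{equation}
The set $V^*+iV^*$ contains a polydisk centered at $0$. The sub-mean value
inequality for $|P|^p$, applied in each variable, gives
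\[
|P(x+iy)|^p\le C(V)\int_{V^*}\int_{V^*}|P(x+u+i(y+t))|^p\,du\,dt.
\]
By \eqref{E2.3} the inner integral is at most $e^{pn(\|y\|+1)/r}$, and
\eqref{E2.2} follows.

(b) By (a), the sequence is uniformly bounded on each compact subset of $\CC^m$.
The theorems of Montel and Weierstrass provide the convergent subsequence, with an
entire limit $g$. Letting $n\to\infty$ in \eqref{E2.2}, we get
$|g(x+iy)|\le C_1Ae^{\|y\|+1}$, so $g\in B_V$. The bound $\|g\|_p\le A$ follows from
Fatou's lemma if $p<\infty$ and from pointwise convergence if $p=\infty$.
\end{proof}

For $p=\infty$ this is the classical proof of the Bernstein-Walsh inequality for a
segment; for a recent use of that inequality with Montel's theorem in one variable,
see \cite[Sect.~2.3]{CD}. Integrating $|\cdot|^p$ over real translates before
applying a maximum principle is a device that Plancherel and P\'olya \cite{PP} used
for entire functions (see also \cite[Sect.~6.7]{Bo}). We apply it to polynomials.

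We turn to approximation. The volume of $nV^*$ is $O(n^m)$, and the
$L_p$-quasinorm raised to the power $\min\{1,p\}$ is subadditive. Hence for
$g\in L_p(\R^m)$ and $\delta>0$,
\begin{equation}\label{E2.4}
\|g-P_n\|_{L_\infty(nV^*)}=O(e^{-\delta n})
\quad\Longrightarrow\quad
\lim_{n\to\infty}\|P_n\|_{L_p(nV^*)}=\|g\|_p.
\end{equation}

\begin{lemma}\label{L2.2}
Let $p\in(0,\infty]$, $f\in B_V\cap L_p(\R^m)$, and $\tau\in(0,1)$. Then there are
$\delta>0$ and $P_n\in\PP_{n,m}$, $n\in\N$, such that
\begin{equation}\label{E2.5}
\max_{x\in nV^*}|f(\tau x)-P_n(x)|=O(e^{-\delta n}).
\end{equation}
\end{lemma}

\begin{proof}
No constant $C$ in this proof depends on $x$, $k$, or $n$. Write
$f(\lambda x)=\sum_{k\ge0}a_k(x)\lambda^k/k!$, $\lambda\in\CC$, where $a_k$ is a
homogeneous polynomial of degree $k$. For $x\in V^*$ and $k\ge1$,
Definition~\ref{D1.1} and Cauchy's estimate on the circle $|\lambda|=k$ give
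$|a_k(x)|\le C(\varepsilon)\,k!\,k^{-k}e^{(1+\varepsilon)k}$. So by Stirling's
formula, for every $q>1$,
\begin{equation}\label{E2.6}
|a_k(x)|\le C(q)\,q^k,\qquad x\in V^*,\quad k\ge0.
\end{equation}

\noindent
\textbf{Step 1: $f$ is bounded on $\R^m$.}
Let $S_n(x):=\sum_{k\le n}a_k(x/8)/k!$. By \eqref{E2.6} with $q=2$,
\[
|f(x/8)-S_n(x)|\le C\sum_{k>n}\frac{(n/4)^k}{k!}\le C\,2^{-n}e^{n/2},
\qquad x\in nV^*.
\]
Since $\sqrt e<2$, the quasinorms $\|S_n\|_{L_p(nV^*)}$ are bounded by
\eqref{E2.4}. Applying \eqref{E2.2} to $S_n$ with $y=0$ and letting $n\to\infty$,
we obtain $|f(x/8)|\le C$ for all $x\in\R^m$.
\vspace{.08in}\\
\textbf{Step 2: an expansion of $f$.}
For $x\in V^*$ consider the Borel transform
\[
G_x(\zeta):=\sum_{k\ge0}a_k(x)\zeta^{-k-1},\qquad|\zeta|>1.
\]
By \eqref{E2.6} the series converges, and termwise integration yields
\begin{align}
G_x(\zeta)&=\int_0^{\pm\infty}f(\lambda x)e^{-\lambda\zeta}\,d\lambda,
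\qquad\pm\re\zeta>1,\label{E2.7}\\
f(\lambda x)&=\frac1{2\pi i}\int_{|\zeta|=2}G_x(\zeta)e^{\lambda\zeta}\,d\zeta.
\label{E2.8}
\end{align}
By Step 1, the two integrals in \eqref{E2.7} are holomorphic in the half-planes
$\pm\re\zeta>0$ and are bounded there by $\|f\|_\infty/|\re\zeta|$. They agree with
the series on the connected sets $\{|\zeta|>1,\ \pm\re\zeta>0\}$, so they continue
$G_x$ holomorphically to $\CC\setminus I$. This bound and \eqref{E2.6} show that
$G_x$ is bounded on each compact subset of $\CC\setminus I$, uniformly in
$x\in V^*$.

Since $G_x$ vanishes at infinity, $G_x\circ\varphi$ is holomorphic in the unit disk
and vanishes at $0$:
\begin{equation}\label{E2.9}
G_x(\varphi(w))=\sum_{k\ge0}c_k(x)w^{k+1},\qquad|w|<1.
\end{equation}
The function $\varphi(w)^{-j-1}$ has a zero of order $j+1$ at $w=0$. Therefore
$c_k$ is a linear combination of $a_0,\dots,a_k$ with constant coefficients, and so
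$c_k\in\PP_{k,m}$. For every $\delta>0$, Cauchy's estimate on the circle
$|w|=e^{-\delta}$ gives
\begin{equation}\label{E2.10}
|c_k(x)|\le C(\delta)e^{\delta k},\qquad x\in V^*,\quad k\ge0.
\end{equation}
Now fix $s>0$ so small that $\tau\sinh s<s$. In \eqref{E2.8}, deform the contour to
the ellipse $\varphi(\{|w|=e^{-s}\})$, substitute $\zeta=\varphi(w)$, and insert
\eqref{E2.9}. As $\varphi'(w)=-(1+w^2)/(2w^2)$ and the orientation is reversed, we
get for $x\in V^*$
\begin{equation}\label{E2.11}
f(\lambda x)=\sum_{k\ge0}\gamma_k(\lambda)c_k(x),\qquad
\gamma_k(\lambda):=\frac1{2\pi i}\int_{|w|=e^{-s}}
w^ke^{\lambda\varphi(w)}\,\frac{1+w^2}2\,\frac{dw}w.
\end{equation}
By \eqref{E2.1}, $\re\varphi(w)\le\sinh s$ on this circle, whence
\begin{equation}\label{E2.12}
|\gamma_k(\lambda)|\le e^{\lambda\sinh s-ks},\qquad\lambda\ge0.
\end{equation}

\noindent
\textbf{Step 3: truncation.}
Put $\delta:=(s-\tau\sinh s)/2\in(0,s)$ and
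\[
P_n(x):=\sum_{k=0}^n\gamma_k(\tau n)\,c_k(x/n).
\]
Then $P_n\in\PP_{n,m}$. For $x\in nV^*$ we apply \eqref{E2.10}--\eqref{E2.12} at the
point $x/n$ with $\lambda=\tau n$ and find
\[
|f(\tau x)-P_n(x)|\le Ce^{\tau n\sinh s}\sum_{k>n}e^{(\delta-s)k}
\le Ce^{(\tau\sinh s+\delta-s)n}=Ce^{-\delta n}.\qedhere
\]
\end{proof}

\begin{remark}\label{R2.3}
The conclusion of Lemma~\ref{L2.2} is known. For bounded $f$ it is due to Bernstein
\cite{Be} when $m=1$ and to Ganzburg \cite[Lemma 4.4]{G1982} in general, and the
boundedness obtained in Step 1 is classical \cite{PP,NW}. Formulas \eqref{E2.7} and
\eqref{E2.8} are the standard Borel-P\'olya formulas \cite[Ch.~5]{Bo}. In terms of
Bessel functions, $\gamma_k(\lambda)=(k+1)J_{k+1}(\lambda)/\lambda$. So for fixed
$x$, \eqref{E2.11} is a Neumann-Gegenbauer series \cite[Ch.~XVI]{W}, also known as a
chromatic expansion \cite{I}. What we use is that its coefficients are polynomials
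in the direction $x$, so a single truncation serves all lines through the origin.
\end{remark}

\section{Proof of Theorem \ref{T1.2}}\label{S3}
\noindent
We begin with the inequality
\begin{equation}\label{E3.1}
E\le\liminf_{n\to\infty}M_n.
\end{equation}
Let $f\in(B_V\cap L_p(\R^m))\setminus\{0\}$ and $\tau\in(0,1)$, and take $P_n$ from
Lemma~\ref{L2.2}. By \eqref{E2.4}, $\|P_n\|_{L_p(nV^*)}\to\tau^{-m/p}\|f\|_p$, so
Lemma~\ref{L2.1}\,(b) applies to $\{P_n\}$. By \eqref{E2.5}, every subsequential
limit equals $f(\tau\,\cdot)$ on $\R^m$. Hence $D_NP_n(0)\to\tau^ND_Nf(0)$, and
\eqref{E1.3} gives
\[
\liminf_{n\to\infty}M_n
\ge\lim_{n\to\infty}\frac{|D_NP_n(0)|}{\|P_n\|_{L_p(nV^*)}}
=\tau^{N+m/p}\,\frac{|D_Nf(0)|}{\|f\|_p}.
\]
Real translations preserve both $B_V$ and $\|\cdot\|_p$, so $|D_Nf(0)|$ may be
replaced by $\|D_Nf\|_\infty$ in this lower bound. Letting $\tau\to1$ and taking the
supremum over $f$, we obtain \eqref{E3.1}.

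For the reverse inequality, let $Q_n$ be a polynomial at which the maximum in
\eqref{E1.3} is attained, and pass to a subsequence along which $M_n$ tends to its
upper limit. Lemma~\ref{L2.1}\,(b), applied to $\{Q_n\}$, yields $f_0\in B_V$ with
\[
\|f_0\|_p\le1,\qquad|D_Nf_0(0)|=\limsup_{n\to\infty}M_n.
\]
In particular $E<\infty$ by \eqref{E3.1}, and \eqref{E3.1} and \eqref{E1.2} give
\begin{equation}\label{E3.2}
E\le\liminf_{n\to\infty}M_n\le\limsup_{n\to\infty}M_n
\le\|D_Nf_0\|_\infty\le E\|f_0\|_p\le E.
\end{equation}
All terms in \eqref{E3.2} are therefore equal, which proves \eqref{E1.4}. If $E>0$,
it also follows that $\|f_0\|_p=1$ and that \eqref{E1.5} holds. If $E=0$, then every
nonzero function in $B_V\cap L_p(\R^m)$ satisfies \eqref{E1.5}. One such function is
$\prod_{j=1}^m(\sin(\varepsilon z_j)/z_j)^l$, with an integer $l>1/p$ and a
sufficiently small $\varepsilon>0$.\hfill$\Box$

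\begin{thebibliography}{99}

\bibitem{Be} S. N. Bernstein, On the best approximation of continuous functions on
the whole real axis by entire functions of given degree, V, Dokl. Akad. Nauk SSSR
\textbf{54} (1946), 479--482 (in Russian).

\bibitem{Bo} R. P. Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{CD} M. J. Colbrook and C. Drysdale, Convex Bernstein limits and sharp
recovery on expanding intervals, arXiv:2610.31546 (2026).

\bibitem{G1982} M. I. Ganzburg, Multidimensional limit theorems of the theory of best
polynomial approximations, Siberian Math. J. \textbf{23} (1982), no.~3, 316--331.

\bibitem{G2017} M. I. Ganzburg, Sharp constants in V. A. Markov-Bernstein type
inequalities of different metrics, J. Approx. Theory \textbf{215} (2017), 92--105.

\bibitem{G1} M. I. Ganzburg, Sharp constants of approximation theory. I. Multivariate
Bernstein-Nikolskii type inequalities, arXiv:1901.04400.

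\bibitem{G2} M. I. Ganzburg, Sharp constants of approximation theory. II. Invariance
theorems and certain multivariate inequalities of different metrics,
arXiv:1901.04458.

\bibitem{G3} M. I. Ganzburg, Sharp constants of approximation theory. III. Certain
polynomial inequalities of different metrics on convex sets, J. Approx. Theory
\textbf{252} (2020); arXiv:1902.10215.

\bibitem{G4} M. I. Ganzburg, Sharp constants of approximation theory. IV. Asymptotic
relations in general settings, arXiv:2002.10512.

\bibitem{G5} M. I. Ganzburg, Sharp constants of approximation theory. V. An asymptotic
equality related to polynomials with given Newton polyhedra, arXiv:2007.08439.

\bibitem{GT} M. I. Ganzburg and S. Yu. Tikhonov, On sharp constants in
Bernstein-Nikolskii inequalities, Constr. Approx. \textbf{45} (2017), 449--466.

\bibitem{Go} D. V. Gorbachev, Sharp Bernstein-Nikolskii inequalities for polynomials
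and entire functions of exponential type, Chebyshevskii Sb. \textbf{22} (2021),
no.~5, 58--110; English version, arXiv:2609.32072.

\bibitem{H} X. Huang, Polynomial spaces are locally Paley-Wiener: spectral geometry
and sampling redundancy, arXiv:2611.25844 (2026).

\bibitem{I} A. Ignjatovi\'c, Chromatic derivatives, chromatic expansions and
associated spaces, arXiv:0907.2040.

\bibitem{LL} E. Levin and D. Lubinsky, $L_p$ Christoffel functions, $L_p$
universality, and Paley-Wiener spaces, J. Anal. Math. \textbf{125} (2015), 243--283.

\bibitem{NW} R. J. Nessel and G. Wilmes, Nikolskii-type inequalities for trigonometric
polynomials and entire functions of exponential type, J. Austral. Math. Soc. Ser. A
\textbf{25} (1978), 7--18.

\bibitem{PP} M. Plancherel and G. P\'olya, Fonctions enti\`eres et int\'egrales de
Fourier multiples, II, Comment. Math. Helv. \textbf{10} (1937), 110--163.

\bibitem{W} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions},
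2nd ed., Cambridge University Press, Cambridge, 1944.

\end{thebibliography}

\end{document}
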